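# Consistency of fully grown random forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiman's random forests grow each tree until a few observations remain in every leaf, and the same responses both choose the cuts and make the prediction. In dimension at least two, consistency in this regime has been known only under an unverified assumption on the dependence between the noise and the partition. We prove consistency with no assumption of that kind. For a uniform design and Gaussian noise, subsampled forests of fully grown CART trees are $\mathbb L^2$ consistent for generic smooth regression functions, as soon as fewer than all directions are tried at each node. If the subsample size varies from tree to tree, the result extends to smooth additive models and to bagging. The proof shows that the bias of a tree oscillates with mean zero on a fine grid, and that different trees use grids that do not resonate.

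## 1. Introduction

Random forests [Breiman (2001)] predict by averaging many randomized regression trees. Standard implementations cut each cell according to the CART criterion [Breiman et al. (1984)] and continue until a leaf holds between one and five observations. Such a tree is a very noisy estimate. The method rests on the belief that it is nearly unbiased, so that averaging is enough.

Most of the theory avoids this regime in one of two ways. The first is to separate the cuts from the responses that are averaged. This covers purely random forests [Biau, Devroye and Lugosi (2008)], quantile and median forests [Scornet (2016), Arnould, Boyer and Scornet (2023)], honest forests [Wager and Athey (2018), Bladt and Lemvig (2026)] and, approximately, the double bootstrap of Bettinger and Portier (2026). The second is to stop early, so that a uniform law of large numbers controls the noise in the leaves [Scornet, Biau and Vert (2015), Theorem 1; Chi et al. (2022); Klusowski and Tian (2024)].

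The exception is Theorem 2 of Scornet, Biau and Vert (2015), on subsampled forests of fully grown CART trees in additive Gaussian models. It requires a hypothesis, (H2), under which the partition depends only weakly on the noise. The authors leave open whether (H2) holds. In the other direction, Chetverikov, Shaikh and Wilhelm (2026) prove that with one covariate, deep forests built on full bootstrap samples are inconsistent.

The difficulty is one of selection. A fully grown tree reports a few noise variables, and it has looked at them before choosing which to report. Its last cuts are driven by noise and tend to fall near the ends of the cells [Breiman et al. (1984), Cattaneo, Klusowski and Tian (2022)], so they cannot be approximated by population cuts. The resulting bias can be real. Wager (2014) observes it in simulations, and Chetverikov, Shaikh and Wilhelm (2026) give an example where it persists in the limit.

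In this paper we prove that the algorithm of Theorem 2 in Scornet, Biau and Vert (2015) is consistent under explicit conditions on the regression function alone (Theorem 1). The conditions hold, for instance, for almost every polynomial of any given degree at least two. There is no honesty, balance constraint, depth limit or hypothesis on the tree. As far as we know, this is the first such result in a fixed dimension $p\ge2$. Additive functions are a degenerate case for the argument, and we cover them by randomizing the subsample size (Theorem 2).

Section 2 describes the algorithm. Section 3 states the results, and Section 4 explains the mechanism and its limits. The main proofs are in Section 5, and the technical lemmas are proved in Section 6.

## 2. Random forests

We observe independent copies $(\mathbf X_1,Y_1),\dots,(\mathbf X_n,Y_n)$ of a pair $(\mathbf X,Y)\in[0,1]^p\times\mathbb R$ and estimate $m(\mathbf x)=\mathbb E[Y\mid\mathbf X=\mathbf x]$. The dimension $p\geq 2$ is fixed. The forest has three parameters: the subsample size $a_n$, the number $m_{\rm try}$ of candidate directions, and a fixed node size $n_0\geq 1$. Each tree is built as follows.

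1. Draw $a_n$ observations without replacement, and start from the cell $[0,1]^p$.
2. In every cell holding more than $n_0$ of them, draw $m_{\rm try}$ directions uniformly. Make the cut along these directions that maximizes the CART criterion.
3. At $\mathbf x$, predict the mean response of the drawn observations in the leaf of $\mathbf x$.

If a cut sends a fraction $F$ of the points of the cell to the left, its CART criterion is
$$F(1-F)(\bar Y_{\rm left}-\bar Y_{\rm right})^2 .$$
Cuts are placed halfway between consecutive data points. Ties between directions are broken by smallest index or uniformly at random. The case $n_0=1$ gives one observation per leaf.

Write $m_n(\mathbf x;\Theta)$ for the prediction of a tree, where $\Theta$ collects its random choices. We study the infinite forest $m_n(\mathbf x)=\mathbb E_\Theta[m_n(\mathbf x;\Theta)]$.

## 3. Main results

We keep the design and the noise of Scornet, Biau and Vert (2015), and replace additivity by smoothness.

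**(A1)** *$Y=m(\mathbf X)+\varepsilon$, where $\mathbf X$ is uniform on $[0,1]^p$, $\varepsilon\sim\mathcal N(0,\sigma^2)$ is independent of $\mathbf X$, $\sigma>0$, and $m\in C^4([0,1]^p)$.*

For a box $A$, the *marginal* of $m$ in direction $j$ is $z\mapsto\mathbb E[m(\mathbf X)\mid \mathbf X\in A,\ \mathbf X^{(j)}=z]$. Call a function $f$ *nondegenerate* if, for some $\kappa>0$, we have $\mathbb P[|f(\mathbf X)|\le\theta]\le\theta^\kappa/\kappa$ for all $\theta>0$.

**(A2)** *There is $\kappa>0$ such that, for every box and direction, the marginal has oscillation at least $\kappa h^{1/\kappa}$, where $h$ is the side of the box in that direction.*

**(A3)** *Each $\partial_jm$ is nondegenerate. If $m_{\rm try}\ge2$, so is $\partial_lm\,\partial_{jj}m-3\,\partial_jm\,\partial_{jl}m$ for all $j<l$.*

**(A4)** *For all $j\ne l$, the function $\partial_jm\,\partial_{jjl}m-\partial_{jj}m\,\partial_{jl}m$ is nondegenerate.*

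Assumption (A2) lets CART see the signal in large cells. Assumption (A3) makes $m$ locally close to a nonconstant linear function and prevents persistent ties between directions. Assumption (A4) says that the position of a cut depends, however slightly, on where the cell lies in the other directions.

**Theorem 1.** *Assume (A1)–(A4) and $m_{\rm try}<p$. If $a_n\to\infty$ and $a_n\log\log a_n/n\to0$, then*
$$\lim_{n\to\infty}\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2=0 .$$

The usual choice $m_{\rm try}=\max(\lfloor p/3\rfloor,1)$ is covered in every dimension $p\geq2$. The condition on $a_n$ is weaker than the condition $a_n\log n/n\to0$ of Scornet, Biau and Vert (2015).

To see that the assumptions are generic, let $m$ be a polynomial of degree $D\ge2$. If each $x_j^D$ has a nonzero coefficient, every marginal in direction $j$ has that leading coefficient, and (A2) follows. Nonzero polynomials are nondegenerate, and the polynomials in (A3) and (A4) are nonzero for $m=(x_1+\dots+x_p)^2$. Hence (A2)–(A4) hold for all coefficients outside a proper algebraic set. In particular they hold on a dense subset of $C^4([0,1]^p)$.

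An additive function never satisfies (A4). That assumption is needed only to make the trees differ, which can also be achieved through the subsample size.

**Theorem 2.** *Assume (A1)–(A3), and let $1\le m_{\rm try}\le p$. Suppose that each tree uses a subsample of size*
$$\big\lfloor a_n\exp\big(-U(\log a_n)^{0.9}\big)\big\rfloor,$$
*where $U$ is uniform on $[0,1]$ and is part of $\Theta$. If $a_n\to\infty$ and $a_n\log\log a_n/n\to0$, then*
$$\lim_{n\to\infty}\mathbb E[m_n(\mathbf X)-m(\mathbf X)]^2=0 .$$

All these subsample sizes are $a_n^{1-o(1)}$. A nonzero function that is analytic on the closed cube is nondegenerate. Theorem 2 therefore covers every additive model with analytic, nonaffine components.

## 4. Discussion

Subsampling controls the variance of the forest, so the problem lies in the bias. Consider one tree grown on $a$ observations. Let $\bar\varepsilon(\mathbf x)$ be the mean of the noise variables in the leaf of $\mathbf x$, and set
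$$b_a(\mathbf x)=\mathbb E\,\bar\varepsilon(\mathbf x).$$
If $m$ is constant, changing the sign of the noise gives $b_a=0$; see Chetverikov, Shaikh and Wilhelm (2026), Lemma C.2. Our starting point is that a linear $m$ also has a symmetry. One changes the sign of the noise and reflects the design through the center of the cell. The bias is then an odd function, and we learn this without analyzing any noise-driven cut.

A smooth function is linear to within the noise on cells where the signal still drives the cuts. On such cells we show that the tree forgets how it arrived there. To state the outcome, put
$$L=\log a,\qquad \Lambda=e^{L^{0.7}},\qquad h_*=a^{-1/(p+2)},\qquad M=2\sigma\sqrt{p\log L},\qquad J=\lfloor\Lambda^{p+3}\rfloor .$$
Signal and noise are comparable on cells of side $h_*$. Let $B(\mathbf x)$ be the cell containing $\mathbf x$ at depth $t_B=\lfloor\frac{2p}3\log_2(1/h_*)\rfloor$, and let $h_j(B)$ denote its sides. These are typically about $h_*^{2/3}$.

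**Proposition 1.** *Assume (A1)–(A3). There is a random function $f_a$, determined by the sample and the candidate directions, with $|f_a|\le M$ and*
$$\|b_a-\mathbb Ef_a\|_2\to0\qquad(a\to\infty).$$
*On each cell $B$ of depth $t_B$, either $f_a=0$, or all sides of $B$ exceed $h_*^{0.7}$ and the following hold.*

*(i) $f_a$ has a period $\lambda_j\in[h_*\Lambda^2,h_*\Lambda^4]$ in each direction $j$, and $h_j(B)/\lambda_j$ is a power of $2$.*

*(ii) $f_a$ has mean zero on $B$.*

*(iii) Its Fourier coefficients with index outside $[-J,J]^p$ have squared moduli summing to at most $\Lambda^{-1}$.*

We do not show that $f_a$ is small. We show that it averages out over the forest, because functions whose periods do not resonate are nearly orthogonal. In Theorem 2 the periods differ because the subsample sizes do. In Theorem 1 they differ because the order of the cuts is random.

**Proposition 2.** *Assume (A1)–(A4) and $m_{\rm try}<p$. For $a$ large, for every $j$ and every measurable family of sets $\mathcal T(\mathbf x)\subset\mathbb R/(\log2)\mathbb Z$ with at most $J^2$ elements each,*
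$$\mathbb P\Big[\operatorname{dist}\big(\log h_j(B(\mathbf X)),\mathcal T(\mathbf X)\big)\le h_*^{1/10}\Big]\le(\log L)^{-2}.$$

Feature sampling is usually credited with reducing variance. Here it serves to remove the selection bias.

Several cases remain open. Theorem 1 does not contain the conditional theorem of Scornet, Biau and Vert (2015), since we do not treat additive models with a fixed subsample size. We do not decide whether (H2) holds. Irrelevant variables and regions where $m$ is constant are excluded by (A3). Finally, the argument does not control the variance under the full bootstrap.

## 5. Proof of Theorems 1 and 2

### 5.1. Notation

Until Section 5.5 we consider one tree, grown on an i.i.d. sample of large size $a$. The law of the branch containing $\mathbf x$ is unchanged if all nodes use the same candidate set $\mathcal M_t$ for the $t$th cut, and we assume that they do. Let $A_t$ be the cell of depth $t$ containing the query point, or its leaf if the branch has stopped. Given the tree and $A_t$, the query point $\mathbf X$ is uniform on $A_t$.

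A box $A$ has sides $h_j$, largest side $H$, center $c$ and volume $|A|$, and it holds $N(A)$ sample points. Distances are in the supremum norm. Two boxes are *within $r$* if their corresponding faces are. We set $q_j=\partial_{jj}m/\partial_jm$.

We use the following conventions.

- "const" denotes a positive number that does not depend on $a$.
- $C$, and the constant in $O(\cdot)$, may grow like a fixed power of $\log L$.
- $u\preceq v$ means $u\le\exp(CL^{0.6})\,v$, and $u\asymp v$ means $u\preceq v\preceq u$. These factors are $\Lambda^{o(1)}$ and absorb all powers of $L$.
- A quantity is *negligible* if it is $O(L^{-r})$ for every $r$. An event is negligible if its probability is.

Fix one $\kappa\le1$ for all the assumptions. Let $\Omega$ be the set where the functions in (A3), and in (A4) when it is assumed, all have modulus at least $(\log L)^{-3/\kappa}$. Then
$$|\Omega^c|\le{\rm const}\,(\log L)^{-3}.$$
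A box is *regular* if its diameter and its distance to $\Omega$ are at most $\rho_0=L^{-\kappa/400}$. On a regular box these functions have modulus at least $1/C$.

The typical side of a cell at depth $t$, and the typical random error of its cut, are
$$\eta_t=2^{-t/p},\qquad \chi_t=(a\eta_t^{p-1})^{-1/3}.$$
A cell of depth $t$ is *good* if it is regular and its sides are within a factor $\exp(L^{0.6})$ of $\eta_t$. For $i=0,1,2$ let $t_i=\lfloor-p\log_2(h_*\Lambda^{3-i})\rfloor$. Thus $t_B<t_0<t_1<t_2$ and
$$\eta_{t_i}\asymp h_*\Lambda^{3-i},\qquad \chi_{t_i}\asymp h_*\Lambda^{-(3-i)(p-1)/3}.$$

### 5.2. Geometry of the cells

Let $\bar\varepsilon_M(\mathbf x)$ be defined like $\bar\varepsilon(\mathbf x)$, with each noise variable clipped to $[-M,M]$.

**Lemma 1.** *(i) Outside a negligible event, every box $Q$ satisfies*
$$\big|N(Q)-a|Q|\big|+\Big|\sum_{\mathbf X_i\in Q}\varepsilon_i\Big|+\Big|\sum_{\mathbf X_i\in Q}m(\mathbf X_i)-a\int_Qm\Big|\le L\sqrt{a|Q|}+L^2. \tag{1}$$
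*The same holds for a Poisson design of intensity $a$ and any bounded regression function.*

*(ii) $\sup_{\mathbf x}\mathbb E[\bar\varepsilon(\mathbf x)-\bar\varepsilon_M(\mathbf x)]^2\to0$.*

For a box $A$ and a direction $j$, let $V(s)$ be the square root of the CART criterion of the cut at $c_j+sh_j$, and let $v(s)$ be its population version. We call $\max_sV(s)$ the *strength* of direction $j$, and put $S=a|A|h_j^2$. The next lemma is a uniform form of the cube-root rate of Bühlmann and Yu (2002) and Banerjee and McKeague (2007).

**Lemma 2.** *Assume (1).*

*(i) If $a|A|\ge L^{20}$, then $\sup|V-v|\le L^4(a|A|)^{-1/2}$.*

*(ii) If $A$ is regular and $S\ge L^{20}$, the best cut in direction $j$ is at*
$$s=q_j(c)h_j/12+O(h_jH^2+LS^{-1/3}).$$
*Moreover, for $|s|\le1/4$,*
$$V(s)=\tfrac14|\partial_jm(c)|\,h_j\,\big(1+O(H+s^2+L^4S^{-1/2})\big).$$

Let $\mathcal A$ be the event that (1) holds and $A_t$ is good for all $L^{0.1}\le t\le t_2$.

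**Lemma 3.** *The event $\{\mathbf X\in\Omega\}\setminus\mathcal A$ is negligible.*

Cuts in good cells are nearly bisections. The following quantity tracks their deviation. For $\mathbf x\in A$, with $u_l=x_l-c_l$ and with $q_j$ and its derivatives evaluated at $\mathbf x$, let
$$\psi_j(A)=\log h_j-\tfrac23q_ju_j+\tfrac13(\partial_jq_j)u_j^2+\Big(\frac{q_j^2}{54}+\frac{\partial_jq_j}{36}\Big)h_j^2,$$
$$\Delta_j(A)=\frac{h_j}6\sum_{l\ne j}(\partial_lq_j)\,u_l .$$

**Lemma 4.** *Under the conditions of Lemma 2(ii), passing to the child containing $\mathbf x$ after a cut in direction $j$ changes $\psi_j$ by*
$$-\log2\pm\Delta_j(A)+O(h_jH^2+LS^{-1/3}),$$
*with the sign $+$ for the right child. Cuts in other directions leave $\psi_j$ unchanged.*

**Lemma 5.** *Let $m_{\rm try}\ge2$, $B=B(\mathbf X)$ and $\beta=\nabla m(c(B))$. On $\mathcal A$, outside a negligible event,*
$$\operatorname{dist}\Big(\log\frac{|\beta_j|h_j(B)}{|\beta_l|h_l(B)},\ (\log2)\mathbb Z\Big)\ge\Lambda^{-1}\qquad\text{for all }j\ne l. \tag{2}$$

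When $m_{\rm try}=1$, condition (2) is not needed and is regarded as satisfied.

### 5.3. Proof of Proposition 1

We condition on the sets $(\mathcal M_t)$ wherever convenient.

**The ideal grid.** Let $B$ be a good cell of depth $t_B$ that satisfies (2), with $\beta=\nabla m(c(B))$. After reflecting axes we may take all $\beta_j>0$. Starting from $B$, define *ideal cells* by exact bisection. Step $t$ uses the direction $j_t\in\mathcal M_t$ that maximizes $\beta_j$ times the current ideal side. All ideal cells of a given depth are congruent. Let $I_t$ be the one containing $\mathbf x$.

Assume (1). As long as $t\le t_2$ and the ideal sides are $\asymp\eta_t$, we claim that the tree uses the directions $j_t$ below $B$ and that
$$\text{each descendant of $B$ at depth $t$ is within $\preceq\chi_{\max(t,t_0)}$ of an ideal cell.} \tag{3}$$
This follows by induction. By Lemma 2(ii), each cut is within $\preceq h_*^{4/3}+\chi_t$ of the midpoint, and these errors add up over $O(L)$ steps. The sides and strengths therefore differ from their ideal values by a relative error $\preceq\Lambda^{-4/3}$, which is below the margin in (2).

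Call $B$ *proper* if it is good, satisfies (2), and has ideal sides within a factor $2\exp(L^{0.6})$ of $\eta_t$ up to depth $t_2$. Put $\rho=h_*^{3/4}$. Call $\mathbf x\in B$ *central* if it is at distance at least

- $2\rho$ from $\partial B$,
- $h_*^{7/8}$ from the faces of the cubic grid of mesh $\rho$,
- $h_*\Lambda^{3/2}$ from $\partial I_{t_1}$, and
- $3h_*$ from $\partial I_{t_2}$.

Noncentral points fill a negligible fraction of a proper cell. Let $\mathcal F_{\mathbf x}$ be the event that (1) holds, $B(\mathbf x)$ is proper and $\mathbf x$ is central. By Lemmas 3 and 5 and by (3),
$$\int\mathbb P[\mathcal F_{\mathbf x}^c]\,d\mathbf x\le{\rm const}\,(\log L)^{-3}. \tag{4}$$

**Local cuts.** Fix a proper $B$ and a central $\mathbf x$. We replace CART between depths $t_0$ and $t_2$ by a rule that uses independent data at each step.

Let $I^+$ and $I^-$ denote the box $I$ with every face moved outward and inward by $h_*$. Put $R=I_{t_0}^-$ and
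$$e=\chi_{t_0}\Lambda^{0.01},\qquad w_t=\chi_t\Lambda^{0.02},\qquad\tau_t=\chi_t\Lambda^{-0.2}.$$
For $t_0<t\le t_2$, let $z_t$ be the midpoint of $I_{t-1}$ in direction $j=j_t$, and define the window
$$W_t=\{\mathbf y\in I_{t-1}^-:\ |y_j-z_t|\le2w_t\}.$$
Since $2w_t<h_*$, the windows are disjoint, and those with $t\le t_1$ do not meet $I_{t_1}^-$.

Let $\Pi$ be a Poisson process of intensity $a$ with independent $\mathcal N(0,\sigma^2)$ marks. Its points in $W_t$ project on direction $j$ with an intensity $\nu\asymp\chi_t^{-3}$. For $|z-z_t|\le w_t$, list the projections lying within $w_t$ of $z$ as $y_1<\dots<y_K$, with marks $\varepsilon'_i$. Set
$$\Xi_r=-\sum_{i\le r}\Big(\varepsilon'_i+\frac{\beta_j}2(y_i-z)\Big),\qquad r^*=\operatorname*{arg\,max}_{0\le r\le K}\Xi_r .$$
The *local cut* is $Z_t(z)=(y_{r^*}+y_{r^*+1})/2$. If this is undefined or farther than $\chi_t\Lambda^{0.01}$ from $z$, we use the default value $Z_t(z)=z$. The law of $Z_t(z)-z$ does not depend on $z$.

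**Lemma 6.** *Let $|z-z_t|\le w_t/2$. Each statement below holds outside a negligible event, uniformly in $t$, $z$, $z'$ and $E$.*

*(i) The default value is not used, and $\Xi_{r^*}-\Xi_r\ge\Lambda^{-0.1}|r-r^*|^{1/2}$ for all $r$.*

*(ii) For a given $z'$ with $|z'-z|\le\tau_t$, we have $Z_t(z')=Z_t(z)$.*

*(iii) For a given set $E$ with at most $\Lambda^{-0.9}\nu\tau_t$ points in each interval of length $3\tau_t$, we have $\operatorname{dist}(Z_t(z),E)\ge\Lambda^{1/2}/\nu$.*

Start from a box $A$ within $e$ of $I_{t_0}$. At step $t$, cut in direction $j_t$ at $Z_t(z)$, where $z$ is the current midpoint, and keep the side of $\mathbf x$. The resulting *local cells* stay within $w_t/2$ of $I_t$. Because $\mathbf x$ is central, the last local cell lies in $I_{t_1}^-$, and all its faces are created after step $t_1$.

Let $U$ be the set of points of $R$ that lie in $I_{t_1}$ or within $h_*$ of one of the hyperplanes $\{y_{j_t}=z_t\}$. It contains all the windows, and $|U|\preceq\Lambda^{-2}|R|$. With $c_0$ the center of $I_{t_0}$, give the sample points the marks
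$$\varepsilon_i'=Y_i-m(c_0)-\beta\cdot(\mathbf X_i-c_0).$$
On $I_{t_0}^+$ we have $|\varepsilon_i'-\varepsilon_i|\le h_*^{3/2}$.

**Lemma 7.** *Fix $A$ within $e$ of $I_{t_0}$, and fix the sample outside $R$. For $\Pi$ outside a negligible event, the following holds. If the sample satisfies (1) and its marked points coincide with $\Pi$ on $U$, then CART started from $A$ makes exactly the local cuts along the branch of $\mathbf x$ up to depth $t_2$.*

**The starting box is forgotten.** Grow a full tree from the last local cell, using the points of $\Pi$ with responses $\beta\cdot\mathbf X_i+\varepsilon_i'$. Let $\Phi(A,\mathbf x)$ be the expected mean of the clipped marks in the leaf of $\mathbf x$. We claim that
$$\Phi(A,\mathbf x)-\Phi(I_{t_0},\mathbf x)\ \text{ is negligible, uniformly in $A$ within $e$ of $I_{t_0}$.} \tag{5}$$

For $t\le t_1$, the displacements of the cuts from the midpoints are independent, have laws that do not depend on $A$, and are independent of $\Pi$ on $I_{t_1}^-$. Couple the two starting boxes so that they share these displacements and share $\Pi$ on $I_{t_1}^-$. The two sequences of cells then remain within $e$ up to step $t_1$.

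For $t>t_1$ we have $e\preceq\chi_t\Lambda^{-1/3+0.01}$, so $e\leq\tau_t$. The current midpoints are independent of $\Pi$ on $W_t$. By Lemma 6(ii), all cuts after step $t_1$ therefore coincide outside a negligible event. The last cells and their data are then identical, which proves (5).

**The linear model.** Let $F(A,\mathbf x)$ be the expectation of $\bar\varepsilon_M(\mathbf x)$ for CART started from $A$ at depth $t_0$, with a Poisson design of intensity $a$ and regression function $\mathbf y\mapsto\beta\cdot\mathbf y$. Lemmas 2 and 7 apply to this model, because their proofs use the sample only through (1) and $\Pi$. Hence $F(A,\mathbf x)-\Phi(A,\mathbf x)$ is negligible for $A$ within $e$ of $I_{t_0}$.

Translation invariance gives $F(I_{t_0},\mathbf x+\mathbf u)=F(I_{t_0}-\mathbf u,\mathbf x)$. By (5),
$$F(I_{t_0},\mathbf x+\mathbf u)-\Phi(I_{t_0},\mathbf x)\ \text{ is negligible for }\|\mathbf u\|\le e. \tag{6}$$

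The map $(\mathbf X_i,\varepsilon_i)\mapsto(2c_0-\mathbf X_i,-\varepsilon_i)$ preserves the law of this model on $I_{t_0}$. It replaces each response by a constant minus that response, so it sends the tree to its mirror image. Therefore
$$\int_{I_{t_0}}F(I_{t_0},\mathbf y)\,d\mathbf y=0 .$$

On a proper cell $B$, extend $F(I_{t_0},\cdot)$ periodically along the ideal grid of depth $t_0$, and let $f_a$ be its average over shifts $\mathbf u\in[-e,e]^p$. Elsewhere put $f_a=0$. Properties (i) and (ii) of Proposition 1 follow. The averaging multiplies the Fourier coefficient of index $\mathbf k$ by a factor of modulus at most
$$\min_j\frac{\lambda_j}{e|k_j|}\preceq\frac{\Lambda^{p+2}}{\|\mathbf k\|},$$
which gives (iii).

**Decoupling from the upper tree.** It remains to compare $b_a$ with $\mathbb Ef_a$. The obstacle is that $B$ and $A_{t_0}$ depend on the data in $U$.

Say that a cut of a cell containing a box $Q$ *spares* $Q$ if the two sample coordinates adjacent to the cut lie outside the projection of $Q$, on the same side of it. The sparing cuts and their criteria depend only on the data outside $Q$, on $N(Q)$, and on the sum of the responses in $Q$. Denote this information by $\mathcal G(Q)$.

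Fix $\mathbf x$, and let $R_0$ be the cube containing it in the grid of mesh $\rho$. Define a modified branch as follows.

- For $t_B$ steps, make the best candidate cut among those that spare $R_0$. This gives a $\mathcal G(R_0)$-measurable cell $\tilde B$.
- If $\tilde B$ is proper and $\mathbf x$ is central in it, form $R\subset R_0$ from $\tilde B$. Continue to depth $t_0$ with the best cuts that spare $R$, and call the result $\tilde A$.

The construction is abandoned if a step is impossible. The box $\tilde A$ is measurable with respect to $\mathcal G=\mathcal G(R_0)\vee\mathcal G(R)$. Given $\mathcal G$, the data in $R$ form an i.i.d. sample of size $N(R)$ conditioned on its response sum.

**Lemma 8.** *Let $\bar m_R$ be the mean of $m$ on $R$, and suppose that $|N-a|R||$ and $|y-N\bar m_R|$ are at most $L^2\sqrt{a|R|}$. Take $N$ independent observations in $R$, conditioned on $\sum Y_i=y$. The law of their marked points in $U$ is at negligible total variation distance from the law of $\Pi$ on $U$.*

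On $\mathcal F_{\mathbf x}$, the first $t_B$ true cuts are at distance at least $\rho$ from $R_0$. By (3), the following cuts up to depth $t_0$ are at distance at least $h_*/2$ from $R$. By (1), the slabs in between contain sample points, so all these cuts are sparing. Thus on $\mathcal F_{\mathbf x}$ we have $(\tilde B,\tilde A)=(B,A_{t_0})$, the box $\tilde A$ is within $e$ of $I_{t_0}$, and the conditions of Lemma 8 hold.

The last two properties define a $\mathcal G$-measurable event. On it, condition on $\mathcal G$ and use Lemma 8 to couple the sample on $U$ with $\Pi$. By Lemma 7, the tree grown from $\tilde A$ has conditional expected clipped noise $\Phi(\tilde A,\mathbf x)$ at $\mathbf x$, up to an error whose mean is negligible. By (5) and (6), this is negligibly far from the value of $f_a(\mathbf x)$ computed from $\tilde B$. Hence
$$\big|\mathbb E\bar\varepsilon_M(\mathbf x)-\mathbb Ef_a(\mathbf x)\big|\le{\rm const}\,M\,\mathbb P[\mathcal F_{\mathbf x}^c]+\text{negligible}.$$
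Since $M^2={\rm const}\log L$, the bound (4) and Lemma 1(ii) complete the proof. ∎

### 5.4. Proof of Proposition 2

Fix $j$. Write $H'=\max_{l\ne j}h_l$ and $T=\lfloor L^{0.8}\rfloor$. By (A4), $|\partial_lq_j|\ge1/C$ on a regular cell. So along the widest direction other than $j$, the quantity $\Delta_j$ is monotone in $\mathbf x$ with slope at least $h_j/C$ in modulus. For a good $A_t$ this gives
$$\mathbb P\big[|\Delta_j(A_t)|<\zeta h_jH'\ \big|\ A_t\big]\le C\zeta .$$
Choose $\zeta$ to be a negative power of $\log L$ such that the right side is at most $(\log L)^{-3}$.

Call $t\in[T,2T)$ *useful* if $A_t$ is good, $|\Delta_j(A_t)|\ge\zeta h_jH'$, and some value of $\mathcal M_{t+1}$ would produce a cut in direction $j$. On $\mathcal A$, direction $j$ is cut at least $T/(2p)$ times in this range. By Markov's inequality and Lemma 3, with probability at least $1-{\rm const}\,(\log L)^{-3}$, the event $\mathcal A$ holds and there are at least $T/(4p)$ useful times.

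Now condition on the sample and on $\mathbf X$, so that only the candidate sets are random. Call a step *transverse* if $j$ is not a candidate and the strongest of the other directions is. This is possible because $m_{\rm try}<p$. On $\mathcal A$, a transverse step multiplies a side of length at least $H'/C$ by at most $2/3$. Thus $k$ transverse steps multiply $H'$ by at most $C(2/3)^{k/p}$.

At a useful time $t$, consider two continuations:

1. $k$ transverse steps;
2. one cut in direction $j$, followed by $k$ transverse steps.

Take $k$ to be a large constant times $\log\log L$. Each continuation has conditional probability at least $2^{-p(k+1)}\ge1/C$.

Write $\Delta=\Delta_j(A_t)$, and sum Lemma 4 up to depth $t_B$ on $\mathcal A$. The side $h_j$ decreases geometrically along the cuts in direction $j$. By the choice of $k$, the terms $\Delta_j$ arising after the transverse steps therefore total at most $|\Delta|/8$. The error terms total $O(h_jH^2)$ plus a negative power of $a$. This is $o(|\Delta|)$, because $H\asymp H'\asymp h_j\asymp\eta_t$ and $T\le t<2T$.

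Consequently, modulo $\log2$, the difference $\psi_j(B)-\psi_j(A_t)$ is within $|\Delta|/4$ of $0$ after the first continuation. After the second it is within $|\Delta|/4$ of $\pm\Delta$, with a sign known at time $t$. Both $h_*^{1/10}$ and $\psi_j(B)-\log h_j(B)$ are $o(|\Delta|)$.

Fix $y\in\mathcal T(\mathbf X)$. At each useful time, one of the two continuations, known at that time, is incompatible with
$$\mathcal A\cap\{\operatorname{dist}(\log h_j(B),y)\le h_*^{1/10}\}.$$
Select useful times successively, at least $k+1$ steps apart. The probability that $\lfloor T/(4p(k+1))\rfloor$ of them occur and none is followed by its excluding continuation is at most $e^{-T/C}$. Since $J^2e^{-T/C}$ is negligible, a union bound over $y$ completes the proof. ∎

### 5.5. Proof of Theorem 1

**Estimation error.** Let $a=a_n$. For fixed $\mathbf x$, the estimate $m_n(\mathbf x)$ is a $U$-statistic of order $a$. Its variance is at most $a/n$ times the variance of its kernel [Hoeffding (1948)]. By Lemma 1(ii),
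$$\sup_{\mathbf x}\mathbb V[m_n(\mathbf x)]\le{\rm const}\,\frac an\,M^2\to0. \tag{7}$$

**Approximation error.** We have
$$|\mathbb Em_n(\mathbf x)-m(\mathbf x)-b_a(\mathbf x)|\le{\rm const}\ \mathbb E[\text{diameter of the leaf of }\mathbf x]. \tag{8}$$
By Lemma 3, the right side tends to zero in $\mathbb L^2$.

**Selection bias.** By Proposition 1, it remains to show that $\|\mathbb Ef_a\|_2\to0$. With Theorem 2 in mind, take two independent trees with sample sizes $a$ and $a'\in[\sqrt a,a]$. Write $f,f'$ for their functions, and $B,B'$ for their cells in Proposition 1. Then
$$\langle\mathbb Ef_a,\mathbb Ef_{a'}\rangle=\mathbb E\sum_{B,B'}\int_{B\cap B'}ff' .$$

Only pairs on which neither function vanishes identically contribute. Call such a pair *resonant* if
$$\Big|\frac k{\lambda_j}-\frac{k'}{\lambda_j'}\Big|<h_*^{-7/8}\qquad\text{for some $j$ and integers }1\le|k|\le J,\ |k'|\le J .$$

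The intersections having a side shorter than $h_*^{3/4}$ lie within $h_*^{3/4}$ of $\partial B\cup\partial B'$. Their total volume is negligible, since the sides of $B$ and $B'$ exceed $h_*^{0.7}$.

On the remaining nonresonant pairs, truncate both Fourier series to $[-J,J]^p$. By Proposition 1(iii) and the Cauchy–Schwarz inequality, the total error is negligible. The series of $f$ has no constant term. Each product of two exponentials therefore has frequency at least $h_*^{-7/8}$ in some direction, and its average over $B\cap B'$ is at most $h_*^{1/8}$ in modulus. These pairs contribute at most $M^2(2J+1)^ph_*^{1/8}$, which is negligible. Hence
$$|\langle\mathbb Ef_a,\mathbb Ef_{a'}\rangle|\le M^2\,\mathbb P\big[(B(\mathbf X),B'(\mathbf X))\text{ is resonant}\big]+\text{negligible}. \tag{9}$$

Take $a'=a$. In a resonant pair, $k$ and $k'$ have the same sign and
$$\Big|1-\frac{k'\lambda_j}{k\lambda'_j}\Big|\le h_*^{1/8}\Lambda^4 .$$
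By Proposition 1(i), $\log h_j(B)$ is then within $h_*^{1/10}$, modulo $\log 2$, of one of the numbers
$$\log h_j(B')+\log(k/k'),\qquad 1\le k,k'\le J .$$
Condition on the second tree and apply Proposition 2 in each direction. By (9),
$$\|\mathbb Ef_a\|_2^2\le pM^2(\log L)^{-2}+\text{negligible}\to0 .\qquad∎$$

### 5.6. Proof of Theorem 2

The forest is now a mixture of forests with fixed subsample sizes $a\le a_n$, all of which tend to infinity. The bounds (7) and (8) and Proposition 1 hold uniformly over these sizes, and none of them uses (A4) or $m_{\rm try}<p$. By Minkowski's inequality, it suffices to show that $\langle\mathbb Ef_a,\mathbb Ef_{a'}\rangle$ tends to zero on average over two independent sizes. Label them so that $a\ge a'$.

Suppose that $\log(a/a')\ge(\log a_n)^{0.8}$. Then $\lambda_j'\ge2J\lambda_j$, so for $k\neq0$ and $|k'|\le J$,
$$\Big|\frac k{\lambda_j}-\frac{k'}{\lambda_j'}\Big|\ge\frac1{2\lambda_j}\ge h_*^{-7/8}.$$
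No pair is resonant, and the inner product is negligible by (9).

The opposite case has probability at most $3(\log a_n)^{-0.1}$. In that case the inner product is at most $M^2\le{\rm const}\log\log a_n$. ∎

## 6. Technical results

**Proof of Lemma 1.** (i) Consider the boxes with corners on the grid of mesh $a^{-2}$. By Bernstein's inequality and a union bound, outside a negligible event each of the three terms is at most ${\rm const}(\sqrt{a|Q|L}+L)$ for all these boxes. Outside another negligible event, every grid slab holds at most three points and $\max_i|\varepsilon_i|\le L$. Any box differs from a grid box by parts of at most $2p$ slabs, which gives (1). The Poisson case is identical.

(ii) We use the potential nearest neighbors of Lin and Jeon (2006). If $\mathbf X_i$ is in the leaf of $\mathbf x$, the box spanned by $\mathbf X_i$ and $\mathbf x$ holds fewer than $n_0$ other points. The expected number of indices with this property is
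$$a\int\mathbb P\Big[{\rm Bin}\Big(a-1,\prod_j|y_j-x_j|\Big)<n_0\Big]d\mathbf y\le{\rm const}\,L^{p-1}.$$
The property depends only on the design. The quantity in (ii) is therefore at most ${\rm const}\,L^{p-1}\mathbb E[\varepsilon^2\mathbf 1_{|\varepsilon|>M}]$, which tends to zero. ∎

**Proof of Lemma 2.** Write $h=h_j$ and $u=s+1/2$. Let $F(u)$ be the fraction of the points of $A$ to the left of the cut, and let
$$D(u)=\frac1{N(A)}\sum_{\rm left}(\bar Y_A-Y_i).$$
Let $d(u)$ be its population version. Then
$$V=\frac{|D|}{\sqrt{F(1-F)}},\qquad v=\frac{|d|}{\sqrt{u(1-u)}} .$$
The functions $F(u)-u$ and $D-d$ vanish at $0$ and $1$. By (1), their increments over an interval of length $r$ are $O(\omega(r))$, where
$$\omega(r)=L\sqrt{\frac r{a|A|}}+\frac{L^2}{a|A|}.$$

(i) Put $r=\min(u,1-u)$. If $r\ge L^3/(a|A|)$, then $|V-v|=O(\omega(r)/\sqrt r)$. Otherwise both $V$ and $v$ are $O(L^3(a|A|)^{-1/2})$.

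(ii) Let $g$ be the marginal. Taylor's formula gives
$$v(s)=h|g'(c_j)|\sqrt{\tfrac14-s^2}\,\Big(\frac12+\frac{\alpha s}3+\alpha'\big(\tfrac14+s^2\big)+\varrho(s)\Big).$$
Here $\alpha=hg''(c_j)/(2g'(c_j))$ and $\alpha'=O(h^2)$. The remainder $\varrho$ is $O(h^3)$, and so are its first two derivatives on $|s|\le1/4$. Because $c$ is the center of $A$, the values $g'(c_j)$ and $g''(c_j)$ equal $\partial_jm(c)$ and $\partial_{jj}m(c)$ up to $O(H^2)$. Together with (i), this gives the formula for $V$.

The expansion also shows that $v$ is maximal at
$$s^*=\alpha/6+O(h^3)=q_j(c)h/12+O(hH^2),$$
and that $v(s^*)-v(s)\ge h(s-s^*)^2/C$. By (i), the sample maximizer $\hat s$ lies in $[-1/4,1/4]$. On that interval the increments of $V-v$ are $O(\omega(r))$. Comparing $\hat s$ with $s^*$ gives $hr^2\le C\omega(r)$ for $r=|\hat s-s^*|$, whence $r\le LS^{-1/3}$. ∎

**Proof of Lemma 3.** Fix a sample satisfying (1), and put $t_-=\lfloor L^{0.1}\rfloor$.

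Suppose that $A_t$ has a side longer than $\rho_0$ and volume at least $a^{-1/2}$. By (A2), the corresponding marginal has oscillation at least $\kappa\rho_0^{1/\kappa}$. It is Lipschitz, so
$$\max v^2\ge\max d^2\ge{\rm const}\,\rho_0^{4/\kappa}={\rm const}\,L^{-0.01}.$$
This direction is a candidate with probability at least $1/p$. By Lemma 2(i), the chosen cut then has $v^2\ge{\rm const}\,L^{-0.01}$.

The mean of $m$ over $A_t$ is a bounded martingale. Given the cut, the variance of its next increment is $v^2$. From any state, the expected time before the supposition fails is therefore $O(L^{0.01})$. Iterating Markov's inequality, it fails before $t_-$ outside a negligible event. Moreover $\mathbb P[|A_{t_-}|<4^{-t_-}]\le2^{-t_-}$, since there are at most $2^{t_-}$ cells. So, outside a negligible event, $\mathbf X\in\Omega$ implies that $A_{t_-}$ is regular with sides at least $4^{-t_-}$.

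Let $d_j(t)$ count the later cuts in direction $j$, and stop at $t_2$ or at the first cell that is not good. By Lemma 2(ii), $h_j(A_t)$ is within a factor $2$ of $2^{-d_j(t)}h_j(A_{t_-})$. Hence direction $j$ is stronger than direction $l$ whenever $d_l-d_j\ge CL^{0.1}$.

In that case, a candidate set that selects $l$ does not contain $j$, and replacing $l$ by $j$ gives a set that selects $j$. Thus $d_l-d_j$ has nonpositive drift above the level $CL^{0.1}$. Apply Azuma's inequality, with a union bound over the $O(L^2)$ pairs of times. Outside a negligible event, all differences $|d_l-d_j|$ stay below $L^{0.55}$. The cells then remain good up to $t_2$. ∎

**Proof of Lemma 4.** Write $h=h_j$ and $q=q_j(\mathbf x)$. Let $s$ be the position of the cut, and let $\epsilon=\pm1$ indicate the child. The new side is $h(1/2-\epsilon s)$, and the center moves by $\epsilon h/4+hs/2$.

By Lemma 2(ii), up to the stated error, the first two terms of $\psi_j$ change by
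$$-\log2+\frac{\epsilon h}6\big(q_j(\mathbf x)-q_j(c)\big)+\frac{q^2h^2}{72}.$$
Up to the same error, the last two terms change by
$$-\frac{\epsilon h}6(\partial_jq_j)u_j-\frac{q^2h^2}{72}.$$
Finally, $q_j(\mathbf x)-q_j(c)=\sum_l(\partial_lq_j)u_l+O(H^2)$. ∎

**Proof of Lemma 5.** Take $j<l$ and $t=\lfloor\frac p2\log_2\Lambda\rfloor$. On $\mathcal A$, the sides of $A_t$ are $\asymp\Lambda^{-1/2}$. By Lemma 4, the logarithm in (2) equals $\phi(\mathbf X)+O(H^2)$ modulo $\log2$, where
$$\phi(\mathbf x)=\log\frac{|\partial_jm(\mathbf x)|h_j}{|\partial_lm(\mathbf x)|h_l}-\frac23\big(q_j(\mathbf x)u_j-q_l(\mathbf x)u_l\big)$$
and $h$, $H$, $u$ refer to $A_t$. We have
$$\partial_j\phi=\frac{q_j}3-\frac{\partial_{jl}m}{\partial_lm}+O(H).$$
By (A3), this has modulus at least $1/C$ on $A_t$. Given a good $A_t$, the probability that $\mathcal A$ holds and (2) fails is thus at most
$$C(\Lambda^{-1}+H^2)/h_j\preceq\Lambda^{-1/2}.\qquad∎$$

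**Proof of Lemma 6.** (i) The argument is valid for all $|z-z_t|\le w_t$. By the Poisson form of (1), moving a distance $r\ge\chi_t\Lambda^{0.01}/2$ away from $z$ lowers the drift part of $\Xi$ by at least $\nu r^2/C$. It changes the noise part by $\preceq\sqrt{\nu r}$, which is smaller because $\nu\chi_t^3\asymp1$. The gaps between points are $\preceq1/\nu$. So the default value is not used.

For the second assertion, condition on the positions and put $\gamma=\Lambda^{-0.1}$. For a power of two $\ell\leq K$ and an integer $i$, define the tent $T(r)=(\ell-|r-i\ell|)_+$ on $\{0,\dots,K\}$. Its vector of increments has norm at most $\sqrt{2\ell}$. Let $\xi$ be the standardized component of the increments of $\Xi$ along this vector, and condition on the orthogonal components.

Up to an additive constant, increasing $\xi$ raises $\Xi$ on the support of $T$ and nowhere else. Where $T\ge\ell/2$, it does so at a rate of at least $\sigma\sqrt{\ell/8}$. There is thus a threshold $\xi_0$ such that $T(r^*)>0$ exactly when $\xi>\xi_0$.

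Suppose that $\Xi_{r^*}-\Xi_r<\gamma\sqrt k$, where $k=|r-r^*|\geq1$. Choose the largest $\ell\le\max(1,k/2)$, and a tent with $T(r)\ge\ell/2$. Then $T(r^*)=0$ and $k\le4\ell$, so
$$\xi_0-{\rm const}\,\gamma<\xi\le\xi_0 .$$
The Gaussian hazard rate is at most $L+1$ below $L$. The conditional probability of this event is therefore at most
$${\rm const}\,\gamma L\,\mathbb P[\xi>\xi_0]+e^{-L^2/3}.$$
For each $\ell$, the point $r^*$ lies in the support of at most two tents. Summing over $i$ and over the $O(L)$ values of $\ell$ gives $O(\gamma L^2)$, which is negligible.

(ii) By (i), the maximizers for $z$ and $z'$ both lie where the two windows overlap. There, the increments of the two walks over $k\le K\preceq\nu w_t$ steps differ by at most
$${\rm const}\,\tau_tk\preceq\Lambda^{-0.19}\sqrt k .$$
This is less than the gap in (i).

(iii) Let $E'$ be the $\Lambda^{1/2}/\nu$-neighborhood of $E$. For $0\le u\le\tau_t$, the variable $Z_t(z+u)$ has the law of $Z_t(z)+u$. By (ii),
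$$\mathbb P[Z_t(z)\in E']\le\mathbb P[Z_t(z)+u\in E']+\text{negligible}.$$
The average over $u$ of the probability on the right is at most $2\Lambda^{-0.4}$. ∎

**Proof of Lemma 7.** At step $t$, let $j=j_t$ and let $z$ be the midpoint of the local cell. Let $E$ be the set of $j$th coordinates of the sample points in the *shell*
$$\{\mathbf y\in I_{t-1}^+\setminus I_{t-1}^-:\ |y_j-z_t|\le2w_t\}.$$
Both $z$ and $E$ are determined by the sample outside $R$ and by $\Pi$ on $U\setminus W_t$. The cross-section of the shell is a fraction $\preceq\Lambda^{-1}$ of that of $W_t$, so under (1) the set $E$ satisfies the hypothesis of Lemma 6(iii). We may therefore assume the conclusions of Lemma 6(i) and (iii) at every step.

Suppose that CART has made the local cuts before step $t$. As in the proof of (3), it chooses direction $j$ and cuts within $w_t$ of $z$. Sort all $N$ points of the cell in direction $j$, with coordinates $y_i$, and put
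$$\Sigma_r=\sum_{i\le r}(\bar Y-Y_i),\qquad G_r=\sqrt{r(N-r)}.$$
Within $w_t$ of $z$, CART maximizes $V_r=\Sigma_r/G_r$. No shell point is near the local cut, so this cut is available to CART. Let $r_0$ be its rank. Then $G_r(V_r-V_{r_0})$ is the increment of $\Sigma-V_{r_0}G$ from $r_0$ to $r$.

For the points within $w_t$ of $z$, (1) and Lemma 2(ii) give
$$1-\frac{2i}N=-\frac{2(y_i-z)}{h_j}+O(LN^{-1/2}),\qquad \Big|\frac{4V_{r_0}}{\beta_jh_j}-1\Big|\preceq\Lambda^{-2}.$$
Expanding $G$, the $i$th increment of $\Sigma-V_{r_0}G$ equals
$$-\varepsilon_i'-\frac{\beta_j}2(y_i-z)-\sum_{l\ne j}\beta_l(\mathbf X_i^{(l)}-c_l), \tag{10}$$
up to an error $\preceq\Lambda^{-2}w_t+N^{-1/2}+h_*^{3/2}$.

Let $k=|r-r_0|\preceq\nu w_t$. We have
$$w_t\sqrt{\nu w_t}\asymp\Lambda^{0.03},\qquad \nu w_t/N\preceq\Lambda^{-1},\qquad h_*^{3/2}\sqrt{\nu w_t}\le h_*^{1/3}.$$
So the $k$ errors total $\preceq\Lambda^{-1/2}\sqrt k$. Integrating the count bound in (1) over sub-boxes shows that the last term of (10) totals $\preceq\eta_t\sqrt k$.

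The first two terms of (10) are the increments of $\Xi$, except that shell points are now included. Suppose that $k'\ge1$ of the $k$ points lie in the shell. By Lemma 6(iii) and (1), we have $k\ge\Lambda^{1/2}/2$ and $k'\preceq\Lambda^{-1/2}k$. The shell is a union of at most $2p$ boxes, so by (1) these points contribute
$$\preceq\sqrt{k'}+k'w_t\preceq\Lambda^{-1/4}\sqrt k .$$

By Lemma 6(i), every $r\ne r_0$ in the window therefore satisfies
$$G_r(V_r-V_{r_0})\le-\Lambda^{-0.1}\sqrt{k/2}+\Lambda^{-0.2}\sqrt k<0 .$$
Hence CART makes the local cut. ∎

**Proof of Lemma 8.** Put $\delta=|U|/|R|\preceq\Lambda^{-2}$ and $\Gamma=\sum_i(m(\mathbf X_i)-\bar m_R)$. For uniform positions, $\Gamma$ is sub-Gaussian with variance factor ${\rm const}\,N H(R)^2$. The conditioning gives the positions a density proportional to
$$\exp\Big(\frac{2(y-N\bar m_R)\Gamma-\Gamma^2}{2\sigma^2N}\Big).$$
This changes their law by $O(L^2H(R))$ in total variation. For uniform positions, $N(U)$ is binomial, and its distance to the Poisson law of mean $a|U|$ is $O(L^2\sqrt\delta)$.

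Outside a negligible event, $|\Gamma|\le\sqrt N$ and $N(U)\le2\delta N$. Given such positions, the marks in $U$ are Gaussian, with means $O(L^2N^{-1/2}+h_*^{3/2})$ and covariance $\sigma^2({\rm Id}-\mathbf 1\mathbf 1^\top/N)$. Their distance to independent $\mathcal N(0,\sigma^2)$ marks is
$$O\big(L^2\sqrt\delta+h_*^{3/2}\sqrt N\big).$$
This is negligible, because $N\preceq h_*^{-2}\Lambda^{3p}$. ∎
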